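\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb N}

\title{Ancestry in the deterministic mutation-selection equation:\\
a short proof via the joint type of ancestor and descendant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baake, Cordero, and Hummel determined the ancestral type distribution of the two-type mutation-selection equation from the long-term behaviour of a pruned version of the ancestral selection graph. We give a short proof of their theorem that needs no pruning. A first-step decomposition of the original graph shows that the joint law of the types of an individual and its ancestor is, up to normalisation, given by a $2\times2$ matrix exponential. Its row sums yield the ancestral type distribution, at every finite time and in the limit, by one calculation for all parameter values. We also deduce the two duality theorems of the same article from this matrix.
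\end{abstract}

\section{Introduction}\label{sec:intro}
Under selection, ancestors are a biased sample of the population in which they lived, since fit individuals are over-represented among them. For the deterministic mutation-selection equation of \citet{CK56}, this bias has been quantified in two settings. In the first, the equation is viewed as the normalised version of a linear system \citep{TM74}, which in turn describes the mean of a multitype branching process. Ancestral types are then weighted by expected clone sizes; see \citet{J89}, \citet{HRWB02}, and \citet{GB03}. The second setting is the genealogy that the equation inherits from the Moran model, namely the ancestral selection graph (ASG) of \citet{KN97}. Here one has to find the true ancestor among a growing number of potential ones. The established tool is the pruned lookdown ASG, which was introduced by \citet{LKBW15} and carried over to the deterministic limit by \citet{C17}.

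In the second setting, and building on \citet{C17}, \citet[Sect.~6]{BCH18} obtain the type distribution of the distant ancestor for all parameter values, including those at the error threshold. We regard this as their main theorem. Its proof rests on the line-counting process of the pruned lookdown ASG, a Markov chain on $\N$. The chain is classified as transient, null recurrent, or positive recurrent, in part by the criteria of \citet{KM57}. Its stationary law is shown to be geometric, and the null recurrent case is settled by a Siegmund duality. The review by \citet{BW18} and the more recent work of \citet{BCD24} rely on the same pruned graph. Connections with the first setting have been drawn after the fact, by \citet[App.~B]{C17} for the long-term behaviour, and for unidirectional mutation in an early arXiv version of \citet{BCH22}.

Our aim is to prove the theorem directly from the definition of the ASG. We let every line carry the type of its ancestor along with its own. The law of this pair satisfies a closed system of four equations whose only nonlinear term is a scalar multiple of the solution. This term cancels upon normalisation, and what remains is a scalar differential equation with a monotone solution. The search for the ancestral line, and with it the chain on $\N$, is no longer needed.

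The ingredients are known. The first-step equation is a special case of the representation of mean-field equations by random trees, developed in general by \citet{MSS20}. Following ancestry by an inherited neutral label is a common device; see, for instance, \citet{HN08}. The linearisation is that of \citet{TM74}, and the resulting weights are the clone sizes of \citet{HRWB02}. Our contribution is to combine these ideas on the ASG. None of the cited results is used in the proofs.

Section~\ref{sec:model} fixes the model, and Section~\ref{sec:anc} contains the entire proof of the main theorem. The other two theorems of \citet{BCH18} are duality relations for the killed ASG and for the pruned lookdown ASG. We derive them from the same joint law in Sections~\ref{sec:killed} and~\ref{sec:pld}.

\section{The mutation-selection equation and its ancestral selection graph}\label{sec:model}
There are two types, $0$ (fit) and $1$ (unfit). Type $0$ has selective advantage $s\geq0$. Mutations occur at rate $u>0$ and result in type $j$ with probability $\nu_j\geq0$, where $\nu_0+\nu_1=1$. The proportion $y(t)=y(t;y_0)$ of type $1$ is the unique solution of
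\begin{equation}\label{eq:ode}
\dot y=-sy(1-y)-u\nu_0y+u\nu_1(1-y),\qquad y(0)=y_0\in[0,1].
\end{equation}
Let $\bar y$ be the smallest equilibrium. It equals $\nu_1$ if $s=0$, and in all cases
\begin{equation}\label{eq:ybar}
2s\bar y=u+s-\sqrt{(u+s)^2-4su\nu_1}.
\end{equation}
The genealogy is that of \citet[Sect.~3]{BCH18}, where its derivation from the Moran model is explained.

\begin{definition}\label{def:asg}
The \emph{ASG in the deterministic limit} grows in backward time from one line, which represents the sampled individual at backward time $0$. Independently of all others, each line splits at rate $s$ into an \emph{incoming} and a \emph{continuing} line, of which it is called the \emph{descendant}, and is marked with a mutation to type $j$ at rate $u\nu_j$.

Given a horizon $r\geq0$, the lines at backward time $r$ receive types independently of each other and of the graph, type $1$ having probability $y_0$. Types are then passed on towards the sample. A mutation to type $j$ sets the type to $j$. At a branching, the \emph{parent} is the incoming line if that line has type $0$, and the continuing line otherwise; the descendant takes the type of its parent.
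\end{definition}

The number of lines is a Yule process, so almost surely there are only finitely many events in $[0,r]$. Moving from the sample to the parent at every branching, we arrive at one line at backward time $r$, the \emph{ancestor}. Write $J_r$ for the type of the ancestor and $X_r$ for the type of the sampled individual, both for the horizon $r$. The ancestral type distribution is described by
\[
g_r(y_0):=P(J_r=1)\qquad\text{and}\qquad g_\infty(y_0):=\lim_{r\to\infty}g_r(y_0).
\]

\section{The ancestral type distribution}\label{sec:anc}
For a fixed horizon $r$, give every point of the graph the \emph{label} $(i,j)$, where $j$ is its type and $i$ is the type of its ancestor at backward time $r$. We call $i$ the \emph{origin}. Labels obey local rules: origin and type agree at the horizon, a mutation affects only the type, and a descendant copies the whole label of its parent. The sampled individual has label $(J_r,X_r)$, whose law we arrange in the matrix
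\[
M(r)=\big(m_{ij}(r)\big)_{i,j\in\{0,1\}},\qquad m_{ij}(r):=P(J_r=i,\,X_r=j).
\]

\begin{prop}\label{prop:M}
For $r\geq0$ and $y_0\in[0,1]$, we have $P(X_r=1)=y(r;y_0)$ and
\begin{equation}\label{eq:M}
M(r)=c\begin{pmatrix}1-y_0&0\\0&y_0\end{pmatrix}e^{rA},\qquad
A:=\begin{pmatrix}-u\nu_1&u\nu_1\\ u\nu_0&-u\nu_0-s\end{pmatrix},
\end{equation}
with a scalar $c=c(r,y_0)>0$.
\end{prop}

\begin{proof}
Put $x:=m_{01}+m_{11}$. The first event on the sampled line occurs at rate $u+s$. If it occurs beyond the horizon, the label of the sample has law $M(0)=\operatorname{diag}(1-y_0,y_0)$. If it occurs at backward time $r-t$, the one or two lines just behind it carry independent labels with law $M(t)$. The sample then has label $(i,j)$ in three disjoint cases:
\begin{itemize}[nosep]
\item the event is a mutation to type $j$, and the origin of the line is $i$;
\item it is a branching, $j=0$, and the incoming line has label $(i,0)$;
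\item it is a branching, the incoming line has type $1$, and the continuing line has label $(i,j)$.
\end{itemize}
Therefore
\[
m_{ij}(r)=e^{-(u+s)r}m_{ij}(0)+\int_0^re^{-(u+s)(r-t)}\big[u\nu_j(m_{i0}+m_{i1})+s(1-j)m_{ij}+sx\,m_{ij}\big](t)\,dt.
\]
The $m_{ij}$ are continuous, because a given time is almost surely not the time of an event. We may thus differentiate, and obtain
\begin{equation}\label{eq:mij}
\dot m_{ij}=u\nu_j(m_{i0}+m_{i1})-(u+sj)m_{ij}+sx\,m_{ij}.
\end{equation}
In matrix form this reads $\dot M=MA+sxM$, which gives \eqref{eq:M} with $c=\exp\big(s\int_0^rx(t)\,dt\big)$. Summing \eqref{eq:mij} over $i$ for $j=1$ gives $\dot x=u\nu_1-(u+s)x+sx^2$ with $x(0)=y_0$, which is~\eqref{eq:ode}.
\end{proof}

We can now prove the main theorem. Statements (i)--(iii) are those of \citet[Sect.~6]{BCH18}, and as there we set
\begin{equation}\label{eq:p}
p:=\begin{cases}s\bar y/(u\nu_1),&\text{if }\nu_1>0,\\ s/(u+s),&\text{if }\nu_1=0.\end{cases}
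\end{equation}

\begin{thm}\label{thm:main}
Let $F(z):=s-(u+s)z+u\nu_1z^2$, and let $p_r$ solve $\dot p_r=F(p_r)$ with $p_0=0$. Then $p_r<1$, $p_r\uparrow p$ as $r\to\infty$, and
\begin{equation}\label{eq:gr}
g_r(y_0)=\frac{1-p_r}{1-p_ry_0}\,y_0\qquad\text{for all }r\geq0,\ y_0\in[0,1].
\end{equation}
In particular, $g_\infty$ exists on $[0,1]$ and is given as follows.
\begin{enumerate}[label=(\roman*)]
\item For $s=0$, one has $g_\infty(y_0)=y_0$.
\item For $\nu_0=0$ and $u\leq s$, one has $g_\infty(y_0)=0$ if $y_0<1$, and $g_\infty(1)=1$.
\item For $s>0$ together with $u>s$ or $\nu_0>0$, one has $g_\infty(y_0)=\dfrac{1-p}{1-py_0}\,y_0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $h_0(r)$ and $h_1(r)$ be the row sums of $e^{rA}$. By \eqref{eq:M},
\begin{equation}\label{eq:rows}
1-g_r(y_0)=c\,(1-y_0)h_0(r)\qquad\text{and}\qquad g_r(y_0)=c\,y_0h_1(r).
\end{equation}
These add up to $1$, so the choices $y_0=0$ and $y_0=1$ show that $h_0,h_1>0$. Eliminating $c$, we get \eqref{eq:gr} with $p_r:=1-h_1(r)/h_0(r)<1$. Clearly $p_0=0$. The column vector $h=(h_0,h_1)^{\mathsf T}$ satisfies $\dot h=Ah$, that is,
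\[
\dot h_0/h_0=-u\nu_1p_r\qquad\text{and}\qquad \dot h_1/h_0=u\nu_0p_r-s(1-p_r).
\]
Hence
\[
\dot p_r=(1-p_r)\frac{\dot h_0}{h_0}-\frac{\dot h_1}{h_0}=(1-p_r)(s-u\nu_1p_r)-u\nu_0p_r=F(p_r).
\]

By \eqref{eq:ybar} and \eqref{eq:p}, $p$ is the smallest zero of $F$. It lies in $[0,1]$, since $F(z)>0$ for $z<0$ and $F(1)=-u\nu_0\leq0$. As $F$ is positive to the left of $p$, the solution started at $0$ is nondecreasing and converges to $p$.

If $\nu_0>0$, then $F(1)<0$ and so $p<1$. If $\nu_0=0$, then $F(z)=(1-z)(s-uz)$ and so $p=\min\{1,s/u\}$. Thus $p=0$ in case (i), $p=1$ in case (ii), and $p<1$ in case (iii). Letting $r\to\infty$ in \eqref{eq:gr} proves all three statements.
\end{proof}

In words, \eqref{eq:gr} says that the odds of the unfit type among the ancestors are its odds in their population, multiplied by $1-p_r=h_1(r)/h_0(r)$. This is the ratio of expected clone sizes by which ancestors are weighted in the branching model \citep[Sect.~2.2]{HRWB02}. Equation \eqref{eq:rows} therefore shows that the two settings of Section~\ref{sec:intro} give the same answer at every time and for every initial state.

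\begin{remark}
The proof does not use the eigenvectors of $A$. It thus applies unchanged when $A$ is reducible ($\nu_0\nu_1=0$), and at the error threshold $\nu_0=0$, $u=s$, where $A$ is not diagonalisable. At the threshold, $\dot p_r=s(1-p_r)^2$, so that $p_r=sr/(1+sr)$ and $g_r(y_0)=y_0/\big(1+sr(1-y_0)\big)$.
\end{remark}

\section{The killed ASG}\label{sec:killed}
From now on the ASG may start with $n$ lines; it then consists of $n$ independent copies of the graph in Definition~\ref{def:asg}. Call a mutation \emph{exposed} if there is no other mutation between it and the sample. Set $R_r:=\Delta$ if an exposed mutation to type $0$ occurs in $[0,r]$. Otherwise, let $R_r$ be the number of lines at backward time $r$ whose path to the sample is free of mutations. This is the line-counting process of the \emph{killed ASG}. From $k\in\N_0$ it jumps to $k+1$, $k-1$, and $\Delta$ at rates $ks$, $ku\nu_1$, and $ku\nu_0$, respectively, and $\Delta$ is absorbing. We use the conventions $z^0=1$ and $z^\Delta=0$ for $z\in[0,1]$.

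\begin{thm}[{\citealp[Sect.~4]{BCH18}}]\label{thm:killed}
For $n\in\N_0\cup\{\Delta\}$, $y_0\in[0,1]$, and $r\geq0$,
\[
y(r;y_0)^n=E\big[y_0^{R_r}\mid R_0=n\big].
\]
\end{thm}

\begin{proof}
The cases $n=0$ and $n=\Delta$ are trivial. For $n\in\N$, let $\Pi$ be the product of the $n$ types in the sample. By Proposition~\ref{prop:M} and independence, $E[\Pi]=y(r;y_0)^n$. At a branching, the type of the descendant is the product of the types of the incoming and the continuing line. So $\Pi$ is the product of the types set by the exposed mutations in $[0,r]$ and of the types assigned to the mutation-free lines at the horizon. Its conditional expectation given the graph is $y_0^{R_r}$.
\end{proof}

For this theorem only the column sums of $M$ matter. The argument then amounts to the classical backward equation for the generating function of a birth-death process, combined with the graphical interpretation given by \citet{BCH18}.

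\section{The pruned lookdown ASG and its dual}\label{sec:pld}
We finally reverse the usual order of deduction and derive the law of the pruned lookdown ASG's line-counting process from $M$. The construction is that of \citet{C17} and \citet[Sect.~5]{BCH18}.

\begin{definition}
Place the $n\geq1$ initial lines of the ASG on levels $1,\dots,n$. The \emph{pruned lookdown ASG} is the ordered list of lines that arises in backward time as follows, the levels always being numbered consecutively from the bottom.
\begin{enumerate}[nosep]
\item A listed line that branches is replaced by its incoming line and, directly above it, its continuing line.
\item A listed line that meets a mutation to type $1$ is removed, unless it is the top line.
\item When a listed line meets a mutation to type $0$, all lines above it are removed.
\end{enumerate}
The length of the list at backward time $r$ is denoted by $L_r$.
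\end{definition}

Thus $L$ jumps from $\ell$ to $\ell+1$ at rate $\ell s$, to $\ell-1$ at rate $(\ell-1)u\nu_1$, and in addition to each of $1,\dots,\ell-1$ at rate $u\nu_0$. The next proof uses the hierarchy of levels of \citet{LKBW15}, which we verify in terms of labels.

\begin{lem}\label{lem:L}
For $n\in\N$, $y_0\in[0,1]$, and $r\geq0$, with $y=y(r;y_0)$,
\begin{equation}\label{eq:L}
E\big[y_0^{L_r}\mid L_0=n\big]=m_{10}(r)\sum_{k=0}^{n-1}y^k+m_{11}(r)\,y^{n-1}.
\end{equation}
\end{lem}

\begin{proof}
Label the graph for the horizon $r$. At any backward time in $[0,r]$, scan the list from the bottom and stop at the first line that has type $0$ or is the top line. Call this line the \emph{leader}. We claim that the origin of the leader is the same on both sides of every event. Suppose that the event occurs at level $k$. The lower levels are unaffected, so we may assume that the scan reaches level $k$.
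\begin{itemize}
\item \emph{Branching.} If the incoming line has type $0$, it shares its label with the descendant, and the scan stops at level $k$ on both sides. If it has type $1$, it is passed over; the continuing line then has the label of the descendant, so the rest of the scan is unchanged.
\item \emph{Mutation to type $1$ below the top.} On the side of the sample, the line has type $1$ and is passed over. Removing it makes no difference.
\item \emph{Any other mutation.} On the side of the sample, the line has type $0$ or is the top line. On the far side it is the top line. It is thus the leader on both sides, and mutations preserve origins.
\end{itemize}
This proves the claim. We now compute in two ways the probability that the leader has origin~$1$. At backward time $r$, origins equal types, so this happens precisely when all $L_r$ listed lines have type $1$. This gives the left-hand side of \eqref{eq:L}. At backward time $0$, the $n$ labels are independent with law $M(r)$. Either $k\leq n-1$ lines of type $1$ are followed by the label $(1,0)$, or $n-1$ lines of type $1$ are followed by the label $(1,1)$. This gives the right-hand side.
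\end{proof}

\begin{coro}\label{coro:geom}
For $r\geq0$, we have $g_r(y_0)=E[y_0^{L_r}\mid L_0=1]$ and
\[
P(L_r>k\mid L_0=1)=p_r^k,\qquad k\in\N_0.
\]
These tail probabilities converge to $p^k$ as $r\to\infty$, for all parameter values.
\end{coro}

\begin{proof}
Take $n=1$ in \eqref{eq:L}, and expand \eqref{eq:gr} as $\sum_{k\geq1}(1-p_r)p_r^{k-1}y_0^k$.
\end{proof}

The limits $p^k$ are what the original proof of Theorem~\ref{thm:main} has to establish first, regime by regime. The finite-time law could also be extracted from the Siegmund duality in \citet[Sect.~5]{BCH18}.

It remains to treat the piecewise-deterministic process $\tilde Y$, which \citet{BCH18} model on a construction of \citet{T07}. It is absorbed at $0$ and at $1$. In $(0,1)$ it follows \eqref{eq:ode}, and from state $y$ it jumps to $i\in\{0,1\}$ at rate $\lambda_i(y)$, where
\[
\lambda_0(y):=u\nu_1\frac{1-y}{y}\qquad\text{and}\qquad\lambda_1(y):=u\nu_0\frac{y}{1-y}.
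\]
For $y_0\in(0,1)$, the solution of \eqref{eq:ode} stays in $(0,1)$, because $m_{jj}(t)\geq e^{-(u+s)t}m_{jj}(0)>0$ for both $j$. The rates are therefore continuous along it, and $\tilde Y$ is well defined. The duality \eqref{eq:dual} below is due to \citet[Sect.~6]{BCH18}. We obtain it by identifying the law of $\tilde Y_t$ in terms of the ASG.

\begin{thm}\label{thm:pdmp}
For $n\in\N$, $y_0\in[0,1]$, and $t\geq0$,
\begin{equation}\label{eq:dual}
E\big[\tilde Y_t^{\,n}\mid\tilde Y_0=y_0\big]=E\big[y_0^{L_t}\mid L_0=n\big].
\end{equation}
Moreover, for $y_0\in(0,1)$ and $i\in\{0,1\}$,
\begin{equation}\label{eq:atoms}
P(\tilde Y_t=i\mid\tilde Y_0=y_0)=P(J_t=i\mid X_t=1-i).
\end{equation}
\end{thm}

\begin{proof}
For $y_0\in\{0,1\}$, both sides of \eqref{eq:dual} equal $y_0$. Let $y_0\in(0,1)$, and write $y=y(t;y_0)$. The column sums of $M(t)$ are $x_0:=1-y$ and $x_1:=y$. For $\{i,j\}=\{0,1\}$, the right-hand side of \eqref{eq:atoms} is $\pi_i:=m_{ij}/x_j$, and $m_{ii}=x_i(1-\pi_j)$. With $\kappa_j:=u\nu_j-u+s(y-j)$, equation \eqref{eq:mij} and its sum over column $j$ become
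\[
\dot m_{ij}=u\nu_jx_i(1-\pi_j)+\kappa_jm_{ij}\qquad\text{and}\qquad\dot x_j=u\nu_jx_i+\kappa_jx_j.
\]
Since $u\nu_jx_i/x_j=\lambda_i(y)$, the quotient rule gives
\[
\dot\pi_i=\lambda_i(y)\,(1-\pi_0-\pi_1),\qquad\pi_i(0)=0,\qquad i\in\{0,1\}.
\]
By the definition of $\tilde Y$, the probabilities of having jumped to $0$ and to $1$ by time $t$ solve the same linear initial value problem. This proves \eqref{eq:atoms}. With the remaining probability $1-\pi_0-\pi_1$, no jump has occurred and $\tilde Y_t=y$. Consequently,
\[
E\big[\tilde Y_t^{\,n}\mid\tilde Y_0=y_0\big]=\pi_1(1-y^n)+(1-\pi_0)y^n=m_{10}\frac{1-y^n}{1-y}+m_{11}y^{n-1},
\]
and \eqref{eq:dual} follows from Lemma~\ref{lem:L}.
\end{proof}

The three theorems are thus read off from one matrix. The row sums of $M$ give the ancestral type distribution, its column sums give the solution of \eqref{eq:ode}, and its normalised columns give the law of $\tilde Y_t$.

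\begin{thebibliography}{99}

\bibitem[Baake et~al.(2024)]{BCD24}
E.~Baake, F.~Cordero, and E.~Di Gaspero.
The mutation process on the ancestral line under selection.
\emph{Theor. Popul. Biol.}, 158:60--75, 2024. arXiv:2306.03512.

\bibitem[Baake et~al.(2018)]{BCH18}
E.~Baake, F.~Cordero, and S.~Hummel.
A probabilistic view on the deterministic mutation-selection equation: dynamics, equilibria, and ancestry via individual lines of descent.
\emph{J. Math. Biol.}, 77:795--820, 2018. arXiv:1710.04573.

\bibitem[Baake et~al.(2022)]{BCH22}
E.~Baake, F.~Cordero, and S.~Hummel.
Lines of descent in the deterministic mutation-selection model with pairwise interaction.
\emph{Ann. Appl. Probab.}, 32:2400--2447, 2022. arXiv:1812.00872.

\bibitem[Baake and Wakolbinger(2018)]{BW18}
E.~Baake and A.~Wakolbinger.
Lines of descent under selection.
\emph{J. Stat. Phys.}, 172:156--174, 2018. arXiv:1710.08209.

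\bibitem[Cordero(2017)]{C17}
F.~Cordero.
Common ancestor type distribution: a Moran model and its deterministic limit.
\emph{Stoch. Proc. Appl.}, 127:590--621, 2017. arXiv:1508.06113.

\bibitem[Crow and Kimura(1956)]{CK56}
J.~F. Crow and M.~Kimura.
Some genetic problems in natural populations.
\emph{Proc. Third Berkeley Symp. Math. Statist. Probab.}, 4:1--22, 1956.

\bibitem[Georgii and Baake(2003)]{GB03}
H.-O. Georgii and E.~Baake.
Supercritical multitype branching processes: the ancestral types of typical individuals.
\emph{Adv. Appl. Probab.}, 35:1090--1110, 2003.

\bibitem[Hallatschek and Nelson(2008)]{HN08}
O.~Hallatschek and D.~R. Nelson.
Gene surfing in expanding populations.
\emph{Theor. Popul. Biol.}, 73:158--170, 2008.

\bibitem[Hermisson et~al.(2002)]{HRWB02}
J.~Hermisson, O.~Redner, H.~Wagner, and E.~Baake.
Mutation-selection balance: ancestry, load, and maximum principle.
\emph{Theor. Popul. Biol.}, 62:9--46, 2002. arXiv:cond-mat/0202432.

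\bibitem[Jagers(1989)]{J89}
P.~Jagers.
General branching processes as Markov fields.
\emph{Stoch. Proc. Appl.}, 32:183--212, 1989.

\bibitem[Karlin and McGregor(1957)]{KM57}
S.~Karlin and J.~McGregor.
The classification of birth and death processes.
\emph{Trans. Amer. Math. Soc.}, 86:366--400, 1957.

\bibitem[Krone and Neuhauser(1997)]{KN97}
S.~M. Krone and C.~Neuhauser.
Ancestral processes with selection.
\emph{Theor. Popul. Biol.}, 51:210--237, 1997.

\bibitem[Lenz et~al.(2015)]{LKBW15}
U.~Lenz, S.~Kluth, E.~Baake, and A.~Wakolbinger.
Looking down in the ancestral selection graph: a probabilistic approach to the common ancestor type distribution.
\emph{Theor. Popul. Biol.}, 103:27--37, 2015. arXiv:1409.0642.

\bibitem[Mach et~al.(2020)]{MSS20}
T.~Mach, A.~Sturm, and J.~M. Swart.
Recursive tree processes and the mean-field limit of stochastic flows.
\emph{Electron. J. Probab.}, 25, 2020. arXiv:1812.10787.

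\bibitem[Taylor(2007)]{T07}
J.~E. Taylor.
The common ancestor process for a Wright-Fisher diffusion.
\emph{Electron. J. Probab.}, 12:808--847, 2007.

\bibitem[Thompson and McBride(1974)]{TM74}
C.~J. Thompson and J.~L. McBride.
On Eigen's theory of the self-organization of matter and the evolution of biological macromolecules.
\emph{Math. Biosci.}, 21:127--142, 1974.

\end{thebibliography}

\end{document}
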